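\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hX}{\hat X}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\dBC}{\delta_{\rm BC}}
\newcommand{\dDT}{\delta_{\rm DT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nE}[1]{\|#1\|_{\mathsf E}}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
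\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\title{Phase Transitions in Blind Calibration by Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Blind calibration seeks $L$ sparse signals, the columns of $X$, together with unknown sensor gains $d$, from $Y=\diag(d)AX$. In 2012, Gribonval, Chardon and Daudet made this problem linear by solving for the inverse gains, applied basis pursuit, and observed sharp phase transitions in experiments. We prove that the transition exists and compute its location. The result holds for real or complex Gaussian $A$, every fixed $L\ge2$, i.i.d.\ gains with an arbitrary law, and exchangeable sign-symmetric random signals. The gains enter the threshold through one scalar, which deforms the subdifferential along the signal. The formula shows that the original program stays strictly above the Donoho--Tanner threshold even as $L\to\infty$, unless the gains are all equal, and that it draws no benefit from sparsity for two real signals. We also remove this loss. With a different normalization constraint, a bounded number of signals suffices to recover arbitrary gains and phases at any sampling ratio above the Donoho--Tanner threshold. The proof builds on an observation from phase-only compressed sensing: after a signal-dependent rotation, the linearized problem is Gaussian outside a few columns.
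\end{abstract}

\section{Introduction}

\subsection{Main Challenges}
Compressed sensing usually assumes that the sensors are calibrated. In practice each sensor may multiply its output by an unknown gain. Let $\F$ be $\R$ or $\CC$. If $m$ such sensors measure $L$ signals in $\F^n$, we observe
\[
Y=\diag(d)AX\in\F^{m\times L},
\]
where $A\in\F^{m\times n}$ is known, while the nonzero gains $d_i$ and the sparse matrix $X\in\F^{n\times L}$ are not. Recovering both, up to the unavoidable common scalar, is called \emph{blind calibration}.

The equations become linear in the inverse gains $t_i=1/d_i$, a device used by Balzano and Nowak \cite{BN} for signals in a known subspace. For sparse signals, Gribonval, Chardon and Daudet \cite{GCD} proposed the convex program
\begin{equation}\label{prog}
\min_{U\in\F^{n\times L},\ t\in\F^m} f(U)\quad\text{s.t.}\quad \diag(t)Y=AU,\qquad \sum_{i=1}^m c_it_i=m,
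\end{equation}
with $f$ the entrywise $\ell_1$ norm and $c_i=1$. The last constraint excludes the zero solution. Complex gains are treated in \cite{BPGD}. We say that \eqref{prog} \emph{succeeds} if its solution is unique and is a scalar multiple of $(X,1/d)$.

The experiments in \cite{GCD,BPGD} use Gaussian matrices and random sparse signals, and they display an abrupt change from failure to success. The existing theory concerns other settings. Ling and Strohmer assume that the gains lie in a known low-dimensional subspace \cite{LS15}, or that the linearized system is overdetermined \cite{LS18}. Cambareri and Jacques \cite{CJ} draw a new sensing matrix for each snapshot. Wang and Chi \cite{WC} analyze a program of the form \eqref{prog} for a square Fourier matrix and $n\,\mathrm{polylog}(n)$ signals. Li, Lee and Bresler \cite{LLB} analyze power iterations under subspace or joint sparsity models, for gains of nearly equal modulus and with $L$ growing with the dimension. Sch\"ulke, Caltagirone and Zdeborov\'a \cite{SCZ} study a Bayesian message passing algorithm by methods of statistical physics and compare it with \eqref{prog} numerically. We know of no recovery guarantee for \eqref{prog} with $m<n$ and bounded $L$, even with unspecified constants. Our first question is therefore:
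\[
\textit{Does \eqref{prog} have a sharp phase transition, and where is it?}
\]

When the gains are known, the transition of basis pursuit lies at the Donoho--Tanner ratio $m/n=\dDT$ \cite{DT,ALMT}; see \cite{MAYB} for $\F=\CC$. In experiments with $L=21$, the transition of \eqref{prog} nearly coincides with that curve (see the account in \cite{Sch}). This suggests a second question:
\[
\textit{Does the cost of not knowing the gains vanish as $L$ grows?}
\]

There are two obstacles. The linear constraints in \eqref{prog} are built from $Y$, so they depend on both $X$ and $A$. In addition, one matrix $A$ acts on all $L$ columns of $U$, while the Gaussian min-max theorem \cite{TOH} concerns a Gaussian matrix acting on a single vector.

\subsection{Our Contributions}
Theorem~\ref{main} answers the first question. We describe it here for the $\ell_1$ norm. Let the entries of $X$ be i.i.d.\ copies of a symmetric variable $x_1$, and put
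\begin{equation}\label{rhov}
\rho=\mathbb P(x_1\ne0),\qquad v=\frac{(\E|x_1|)^2}{\rho\,\E|x_1|^2}\in(0,1].
\end{equation}
With $z$ a standard Gaussian in $\F$, define
\[
\psi(\rho,\chi)=\inf_{\tau\ge0}\big\{\rho(1+\chi\tau^2)+(1-\rho)\E(|z|-\tau)_+^2\big\},\qquad \psi(\rho,\infty)=1,
\]
so that $\dDT=\psi(\rho,1)$. We prove that the transition of \eqref{prog} occurs when $m/n$ crosses
\begin{equation}\label{l1}
\dBC=\frac{L}{L-1}\,\psi\Big(\rho,\ 1-v+\frac v\kappa\Big).
\end{equation}
The factor $L/(L-1)$ reflects the loss of one equation per sensor. The scalar $\kappa$ accounts for the normalization constraint. For the real program of \cite{GCD},
\[
\kappa=\frac{L-2}{L-1}\cdot\frac{(\E d^{-1})^2}{\E d^{-2}}.
\]

The answer to the second question depends on the weights $c_i$. For $c_i=1$ it is negative: $\lim_{L\to\infty}\dBC>\dDT$ for sparse signals unless the gains are constant (Corollary~\ref{compare}). For suitable data-dependent weights it is positive. If the gains are positive, taking $c_i$ to be the norm of the $i$th row of $Y$ gives $\dBC<\frac{L}{L-1}\dDT$, whatever their law. For arbitrary gains and phases, weights computed from one eigenvector succeed at any ratio above $\dDT$, with a number of signals that does not depend on $n$ (Theorem~\ref{phases}).

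Our starting point is the analysis of phase-only compressed sensing by Chen, Lai and Maleki \cite{CLM}. They showed that the linearized sensing matrix of \cite{JF} is Gaussian outside one column after a rotation, and that this column deforms the descent cone along the signal. The same rotation removes our first obstacle, and their constant $\pi/2$ is a special value of $\kappa$. To remove the second, we repeat the rotation along a sequence of adaptively chosen directions. This is the conditioning method of Bolthausen \cite{Bol} and Bayati and Montanari \cite{BM}, which Bayati, Lelarge and Montanari \cite{BLM} used in their study of dual certificates for ordinary basis pursuit. The method gives only approximate solutions, and we make them exact by holding a small fraction of the rows or columns in reserve.

\subsection{Notation}
Throughout, $L\ge2$ is fixed, $n\to\infty$, $m/n\to\delta\in(0,\infty)$, and $\omega=1-1/L$. An event holds w.h.p.\ if its probability tends to one. Constants do not depend on $n$. A standard Gaussian in $\CC$ is circular with $\E|z|^2=1$.

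Elements of $\F^L$ are row vectors with Euclidean norm $|\cdot|$, and $P_w^\perp$ is the orthogonal projection onto $w^\perp\subset\F^L$. For matrices, $\ip{M}{M'}=\tr(M^*M')$, $\|\cdot\|$ is the Frobenius norm, and $\|\cdot\|_{op}$ is the operator norm. Subdifferentials refer to $\re\ip{\cdot}{\cdot}$. For random vectors in $\F^L$ we write $(a,a')=\E\ip{a}{a'}/L$ and $\nE{a}^2=(a,a)$.

A family of random vectors in $\F^L$ is \emph{symmetric} if its joint law is unchanged when the same signed permutation of coordinates is applied to every member. A map is \emph{equivariant} if it commutes with this action. Only scalar matrices commute with all signed permutations. Hence, if the rows of $(\mb a,\mb a')$ are $n$ i.i.d.\ copies of a square-integrable symmetric pair $a,a'$, then
\begin{equation}\label{iso}
\mb a^*\mb a'/n\to(a,a')\,I_L\quad\text{in probability}.
\end{equation}
We use the following standard facts from \cite{Ver}: Gaussian concentration, bounds on the extreme singular values of Gaussian matrices, decoupling, Sudakov's inequality and the Davis--Kahan theorem.

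\subsection{Structure of the Paper}
Section~\ref{sec2} states the main theorem and sketches its proof. Section~\ref{sec3} evaluates the threshold for sparse and jointly sparse signals and compares it with $\dDT$. Section~\ref{sec4} treats arbitrary gains and phases, and Section~\ref{sec5} concludes. Full proofs are in the appendix.

\section{Phase Transition}\label{sec2}
We assume that $A$, $X$ and $d$ are independent, and that the following conditions hold.
\begin{itemize}
\item The entries of $A$ are i.i.d.\ centered Gaussians in $\F$ with variance $1/n$.
\item The rows $x_j$ of $X$ are i.i.d.\ copies of a symmetric vector $x\in\F^L$, scaled so that $\E|x|^2=L$.
\item The gains are i.i.d.\ with an arbitrary law on $\F\setminus\{0\}$.
\item The objective is $f(U)=\sum_jN(u_j)$, where $u_j$ are the rows of $U$ and $N$ is a norm on $\F^L$ invariant under signed permutations.
\item The weights are $c_i=|y_i|^r$ with $r\in\{0,1\}$, where $y_i$ are the rows of $Y$.
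\end{itemize}
The choice $r=0$ is that of \cite{GCD}. The choice $r=1$ is modeled on the normalization in phase-only sensing \cite{JF,CLM}.

We first eliminate the variable $t$. By \eqref{iso}, $\Sigma=X^*X/n\to I_L$. Put $\hX=X\Sigma^{-1/2}$ and $W=A\hX$, with rows $w_i$. (If $\Sigma$ is singular, an event of vanishing probability that we ignore, let $\hX$ be any matrix with $\hX^*\hX=nI_L$.) Define
\[
\cV=\{\diag(s)W:s\in\F^m\},\qquad \cN=\{H\in\F^{n\times L}:AH\in\cV\}.
\]
The orthogonal projection $\cP$ onto $\cV^\perp$ applies $P_{w_i}^\perp$ to row $i$. Let $\tG\in\cV$ have rows $\overline{(c_i/d_i)}\,w_i/|w_i|^2$, and let $D(H)=\max_{Z\in\partial f(X)}\re\ip ZH$ be the directional derivative of $f$ at $X$.

\begin{lem}[Conditions for success and failure]\label{cond}
The following statements hold for any weights $c_i\in\F$.
\begin{itemize}
\item If $\ip{\tG}{W}\ne0$, and $D(H\Sigma^{1/2})>0$ for every nonzero $H\in\cN$ with $\ip{\tG}{AH}=0$, then \eqref{prog} succeeds.
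\item If a multiple of $(X,1/d)$ solves \eqref{prog}, then $\ip{\tG}{W}\ne0$, and $A^*\Lambda=Z\Sigma^{1/2}$ for some $Z\in\partial f(X)$ and $\Lambda\in\cM:=\cV^\perp+\F\tG$.
\end{itemize}
\end{lem}

The proof is in Appendix~\ref{pcond}. Both $\cV$ and $\tG$ depend on $A$, but in our model they do so only through $W$. The next lemma, proved in Appendix~\ref{prot}, adapts \cite[Lemma 3]{CLM} to separate $W$ from the rest of $A$.

\begin{lem}[Gaussianity outside the signal directions]\label{rot}
The matrix $W$ is standard Gaussian and independent of $(X,d)$. On an extension of the probability space,
\[
A=W\hX^*/n+G_0Q^*=W\hX^*/n+G\,(I_n-\hX\hX^*/n).
\]
Here $Q$ is a function of $X$ such that $[\hX/\sqrt n,\,Q]$ is unitary. Each of $G_0\in\F^{m\times(n-L)}$ and $G\in\F^{m\times n}$ has i.i.d.\ centered Gaussian entries of variance $1/n$ and is independent of $(X,d,W)$.
\end{lem}

We still need a replacement for the Gaussian min-max theorem. Let $h,g$ be standard Gaussian in $\F^L$ and independent of two symmetric families $\alpha,\alpha'$, which we call side information. For a map $p(h,\alpha)\in\F^L$ that is uniformly Lipschitz in $h$, let
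\[
\cE(p)=\E\|\nabla_hp\|^2/\dim_\R\F^L,
\]
where $\nabla_hp$ is the real Jacobian.

\begin{lem}[Approximate fixed points]\label{fix}
Let $G\in\F^{m\times n}$ have i.i.d.\ centered Gaussian entries of variance $1/n$. Let $(\alpha_j)_{j\le n}$ and $(\alpha'_i)_{i\le m}$ be i.i.d.\ copies of $\alpha$ and $\alpha'$, jointly independent of $G$. Let $p(h,\alpha)$ and $q(g,\alpha')$ be equivariant and uniformly Lipschitz in their first arguments, with
\[
\nE p=\nE q=1,\qquad \cE(p)\,\cE(q)<1.
\]
Fix $\eta>0$. On an extension of the probability space there are standard Gaussian matrices $\mb h\in\F^{n\times L}$ and $\mb g\in\F^{m\times L}$, independent of the side information, such that w.h.p.
\begin{align}
\big\|G\mb p-\mb g-\delta^{-1/2}(h,p)\,\mb q\big\|&\le\eta\sqrt n,\label{fp1}\\
\big\|\delta^{-1/2}G^*\mb q-\mb h-\delta^{1/2}(g,q)\,\mb p\big\|&\le\eta\sqrt n.\label{fp2}
\end{align}
Here $\mb p$ has rows $p(\mb h_j,\alpha_j)$ and $\mb q$ has rows $q(\mb g_i,\alpha'_i)$.
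\end{lem}

This is a variant of matrix-valued state evolution \cite{JM}. We prove it in Appendix~\ref{pfix}, since we need complex matrices and maps that are only square integrable in the side information.

We can now define the threshold. Let $w$ be standard Gaussian in $\F^L$, let $\zeta=|d_1|^r/d_1$, and put
\begin{equation}\label{kappa}
\kappa=\frac{|\E\zeta|^2}{\E|\zeta|^2}\cdot\frac{(\E|w|^r)^2}{(L-1)\,\E|w|^{2r-2}},\qquad b=\frac{\E N(x)}{L},
\end{equation}
with $\kappa=0$ if a denominator is infinite. For $\kappa>0$ let
\begin{equation}\label{thr}
\dBC=\frac1{L-1}\inf_{\tau\ge0}\E\dist^2\Big(h,\ \tau\big[\partial N(x)-(1-\kappa^{-1/2})\,b\,x\big]\Big),
\end{equation}
where $h$ is independent of $x$. For $\kappa=0$ let $\dBC=L/(L-1)$.

\begin{theorem}\label{main}
Under the assumptions above:
\begin{itemize}
\item If $\delta>\dBC$, then \eqref{prog} succeeds w.h.p.
\item If $\delta<\dBC$, then w.h.p.\ no multiple of $(X,1/d)$ solves \eqref{prog}.
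\end{itemize}
\end{theorem}

\begin{proof}[Proof Sketch]
The full proof is in Appendix~\ref{pmain}. Suppose $\kappa>0$ and let $K(x)=\partial N(x)-bx$. By Lemmas~\ref{cond} and~\ref{rot}, a certificate amounts to a matrix $\Lambda$ such that the rows of $G^*\Lambda$ lie in the sets $K(x_j)$. Its component in $\cV^\perp$ is free. Its component in $\cV$ is a prescribed multiple of $\tG$, whose size is measured by $\kappa$.

We apply Lemma~\ref{fix} with $p$ proportional to the residual of the projection of $h$ onto $\tau K(x)$, and with $q$ a combination of $P_w^\perp g$ and the prescribed component. If $\delta>\dBC$, the parameters can be chosen so that \eqref{fp2} is an approximate certificate. If $\delta<\dBC$, they can be chosen so that \eqref{fp1} gives an approximately feasible descent direction.

To get exact success, we build the certificate from most of the rows and give it an extra Gaussian perturbation. It then confines all feasible descent directions to a set of small Gaussian width, which the remaining rows eliminate. To get exact failure, a similar splitting of the columns shows that every certificate has norm $O(\sqrt n)$. Such a certificate is incompatible with the approximate descent direction.
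\end{proof}

\begin{rem}
For $\F=\R$, $L=2$, $r=1$ and positive gains, \eqref{kappa} gives $\kappa=\pi/2$, and the deformation in \eqref{thr} is the one found in \cite{CLM}. In this case the program sees exactly the phases of a complex signal measured by a real matrix.
\end{rem}

\begin{rem}
Independence of the rows of $X$ is used only for weak laws of large numbers. Theorem~\ref{main} therefore also holds when the columns have independent uniformly random supports of size $k$, with $k/n\to\rho\in(0,1)$, and i.i.d.\ symmetric nonzero entries of finite variance. Indeed, given the supports, the rows fall into $2^L$ classes. The class frequencies converge, and the rows are i.i.d.\ within each class.
\end{rem}

\section{Blind Calibration with Sparse and Jointly Sparse Signals}\label{sec3}

\subsection{Explicit Formulas}
We now evaluate \eqref{thr} for the two most common objectives. The proofs for this section are in Appendix~\ref{pform}.

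\begin{theorem}\label{formulas}
If $N$ is the $\ell_1$ norm, then $\dBC$ is given by \eqref{l1}, where $\rho$ and $v$ are defined by \eqref{rhov} from one coordinate of $x$. If $N$ is the Euclidean norm and $\kappa>0$, then
\[
\dBC=\frac1{L-1}\inf_{\tau\ge0}\Big\{\rho\Big[L+\Big(1-v+\frac v\kappa\Big)\tau^2\Big]+(1-\rho)\E(|h|-\tau)_+^2\Big\},
\]
where now $\rho=\mathbb P(x\ne0)$ and $v=(\E|x|)^2/(\rho\,\E|x|^2)$.
\end{theorem}

Let $\kappa_d=|\E d_1^{-1}|^2/\E|d_1|^{-2}\in[0,1]$, read as $0$ if the denominator is infinite. The moment $\E|w|^{-2}$ equals $1/(L-2)$ over $\R$ and $1/(L-1)$ over $\CC$. Hence
\begin{equation}\label{kappas}
\kappa=\begin{cases}
\frac{L-2}{L-1}\,\kappa_d,& r=0,\ \F=\R,\\[2pt]
\kappa_d,& r=0,\ \F=\CC,\\[2pt]
(\E|w|)^2/(L-1),& r=1,\ \text{positive gains}.
\end{cases}
\end{equation}

\subsection{Comparing $\dBC$ with $\dDT$}

\begin{cor}\label{compare}
Let $N$ be the $\ell_1$ norm, and let $X$ have i.i.d.\ entries with $\rho\in(0,1)$.
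\begin{enumerate}
\item[(a)] If $r=0$, then $\dBC\ge\frac L{L-1}\dDT$. As $L\to\infty$, $\dBC$ tends to $\psi(\rho,1-v+v/\kappa_d)$. This limit exceeds $\dDT$ unless the gains are almost surely constant.
\item[(b)] If $r=0$, and either $(\F,L)=(\R,2)$ or $\E d_1^{-1}=0$, then $\dBC=L/(L-1)$ for every $\rho$.
\item[(c)] If $r=1$ and the gains are positive, then $\dBC$ does not depend on their law, and $\dBC<\frac L{L-1}\dDT$.
\item[(d)] If $\kappa>0$ and $\rho\to0$ with $v$ fixed, then $\dBC/\dDT\to\frac L{L-1}(1-v+v/\kappa)$.
\end{enumerate}
\end{cor}

In case (b), which includes gains with uniformly distributed phases and constant modulus, the program works only once the linear equations alone determine the signals. By (d), for two very sparse real signals with equal amplitudes ($v=1$) and positive gains, the choice $r=1$ needs only $4/\pi$ times as many sensors as calibrated basis pursuit.

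As an example, take real Bernoulli--Gaussian signals with $\rho=0.1$ (so $v=2/\pi$), $L=5$, and gains whose logarithms are Gaussian with variance $\sigma^2$ (so $\kappa_d=e^{-\sigma^2}$). Evaluating \eqref{l1} gives the following thresholds.
\begin{center}
\begin{tabular}{cccc}
known gains & $r=0$, $\sigma=0$ & $r=0$, $\sigma=1$ & $r=1$, any $\sigma$\\\hline
$0.33$ & $0.44$ & $0.60$ & $0.40$
\end{tabular}
\end{center}

\section{Arbitrary Gains and Phases}\label{sec4}
The choice $r=1$ cancels the moduli of the gains but not their phases. We estimate the phases by an eigenvector, in the spirit of angular synchronization \cite{Sin} and of \cite{LLB}. Let $\hat Y$ be $Y$ with its rows scaled to unit norm, and let $e\in\F^m$ be a leading eigenvector, with $\|e\|^2=m$, of the entrywise product
\[
M=(\hat Y\hat Y^*)\circ\overline{AA^*}.
\]
For a set $I$ of signals, let $Y_I$ consist of the corresponding columns of $Y$, and denote its rows by $y_{i,I}$.

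\begin{theorem}\label{phases}
Let $N$ be the $\ell_1$ norm, let $X$ have i.i.d.\ symmetric entries of unit variance, and let $\delta>\dDT$. Fix $L_0\ge2$ with $\delta>\frac{L_0}{L_0-1}\dDT$. There is $L_1$ such that for every fixed $L\ge L_1$ the following holds w.h.p. Simultaneously for all $d\in(\F\setminus\{0\})^m$ and all sets $I$ of $L_0$ signals, the program \eqref{prog} with data $Y_I$ and weights $c_i=e_i|y_{i,I}|$ succeeds.
\end{theorem}

The proof is in Appendix~\ref{pphases}. Thus one eigenvector computation and $\lceil L/L_0\rceil$ convex programs recover all the gains and signals. The gains may be chosen by an adversary who knows $A$ and $X$.

\section{Conclusion}\label{sec5}
We have located the phase transition of convex blind calibration for every fixed number of signals. The threshold has two corrections to the calibrated one: each sensor loses one equation, and the normalization constraint deforms the subdifferential along the signal. For the original program the second correction persists as $L$ grows, and data-dependent weights remove it. Our results are asymptotic and noiseless. They do not give the width of the transition, and they do not cover signals with different laws.

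\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma \ref{cond}}\label{pcond}
We have $Y=\diag(d)W\Sigma^{1/2}$. With $U=U'\Sigma^{1/2}$, the first constraint of \eqref{prog} reads $AU'=\diag(t_id_i)W$. It is equivalent to
\[
U'\in\cN,\qquad t_i=\frac{\ip{w_i}{(AU')_i}}{d_i|w_i|^2},
\]
and then $\sum_ic_it_i=\ip{\tG}{AU'}$. The pair $(X,1/d)$ corresponds to $U'=\hX$. So a multiple of it is feasible if and only if $\ip{\tG}{W}\ne0$.

In that case, by homogeneity of $f$, the program is equivalent to minimizing $f(U'\Sigma^{1/2})$ over $\hX+\cN_0$, where
\[
\cN_0=\{H\in\cN:\ip{\tG}{AH}=0\}=\{H:AH\perp\cM\}.
\]
The first statement follows from $f(X+H\Sigma^{1/2})\ge f(X)+D(H\Sigma^{1/2})$. If $\hX$ is a minimizer, then some subgradient $Z\Sigma^{1/2}$ lies in $\cN_0^\perp=A^*\cM$. This is the second statement.\qed

\subsection{Proof of Lemma \ref{rot}}\label{prot}
Condition on $(X,d)$ and put $G_0=AQ$. By unitary invariance, $[W/\sqrt n,\,G_0]=A[\hX/\sqrt n,\,Q]$ has the law of $A$. This gives the first representation. For the second, take an independent copy $W'$ of $W$ and put $G=W'\hX^*/n+G_0Q^*$.\qed

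\subsection{Proof of Lemma \ref{fix}}\label{pfix}
We use the conditioning method of \cite{Bol,BM} in an orthogonalized form similar to that of \cite{Lu}.

\paragraph{An iteration on a single row:} Let $h_0,\tilde g_1,\tilde h_1,\tilde g_2,\dots$ be independent standard Gaussian vectors in $\F^L$, independent of $\alpha,\alpha'$. For $t\ge1$ define in turn
\[
p_t=p(h_{t-1},\alpha),\quad g_t=\sum_{s\le t}(u_s,p_t)\tilde g_s,\quad q_t=q(g_t,\alpha'),\quad h_t=\sum_{s\le t}(v_s,q_t)\tilde h_s .
\]
Here $(u_s)$ and $(v_s)$ are the Gram--Schmidt orthonormalizations of $(p_s)$ and $(q_s)$ for the inner product $(\cdot,\cdot)$. If a Gram--Schmidt step gives zero, that vector is omitted everywhere below. All these vectors form a symmetric family.

By induction, all coefficients are real, and each $g_t$ and $h_t$ is standard Gaussian and independent of $\alpha,\alpha'$. Indeed, two real unit combinations of independent standard Gaussian vectors form an exchangeable pair. Hence $(p_s,p_t)=(p_t,p_s)$ is real, and $\nE{p_t}=1$. The same holds for $q$.

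Let $h,h'$ be standard Gaussian vectors with real correlation $c\in[-1,1]$. Expanding $p$ in Hermite polynomials and using $1-c^k\le k(1-c)$ gives
\[
\nE{p(h,\alpha)-p(h',\alpha)}^2\le\cE(p)\nE{h-h'}^2 .
\]
The same holds for $q$. The maps $p_t\mapsto g_t$ and $q_t\mapsto h_t$ preserve inner products, so
\begin{equation}\label{contract}
\nE{q_{t+1}-q_t}^2=\nE{h_{t+1}-h_t}^2\le\cE(p)\cE(q)\nE{h_t-h_{t-1}}^2 .
\end{equation}
These differences therefore tend to zero.

\paragraph{Realizing the iteration with $G$:} Fix $T\ge2$ and write $\mb G=\sqrt nG$. Draw an independent standard Gaussian matrix $\mb h_0$. We construct independent standard Gaussian matrices $\tilde{\mb g}_1,\tilde{\mb h}_1,\dots,\tilde{\mb g}_T,\tilde{\mb h}_T$ in this order. In this proof, a bold letter denotes the matrix obtained by evaluating the corresponding function above row by row.

Let $U_t$ be the block of $L$ columns obtained by orthonormalizing the columns of $\mb u_t/\sqrt n$ against each other and against $U_1,\dots,U_{t-1}$. Complete it arbitrarily in case of linear dependence. Define $V_t$ from $\mb v_t/\sqrt m$ in the same way. We reveal $\mb GU_1,\mb G^*V_1,\mb GU_2,\dots$ in turn; each block is determined by what precedes it.

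At any stage let $U,V$ collect the blocks already used, and let $\Pi_U,\Pi_V$ project onto the orthogonal complements of their ranges. We claim that, given the past, $\Pi_V\mb G\Pi_U$ has the law of $\Pi_V\mb G'\Pi_U$ for an independent copy $\mb G'$. This holds at the start. If it holds before $U_t$ is used, then $\Pi_V\mb GU_t$ is conditionally independent of $\Pi_V\mb G\Pi_{[U,U_t]}$. The rest of $\mb GU_t$ is already known, so the claim persists. Moreover, with a fresh standard Gaussian matrix $\Omega_t$ of bounded size,
\[
\tilde{\mb g}_t:=\Pi_V\mb GU_t+V\Omega_t
\]
is standard Gaussian and independent of the past. The step for $V_t$ is the same, with $\tilde{\mb h}_t:=\Pi_U\mb G^*V_t+U\Omega_t'$.

The columns of $\mb G^*V_s-\tilde{\mb h}_s$ lie in the range of $[U_1,\dots,U_s]$. Thus $V_s^*\mb GU_t=\tilde{\mb h}_s^*U_t$ for $s<t$. Likewise $U_s^*\mb G^*V_t=\tilde{\mb g}_s^*V_t$ for $s\le t$. Consequently
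\[
\mb GU_t=\tilde{\mb g}_t+\sum_{s<t}V_s\tilde{\mb h}_s^*U_t+O_P(1),\qquad
\mb G^*V_t=\tilde{\mb h}_t+\sum_{s\le t}U_s\tilde{\mb g}_s^*V_t+O_P(1).
\]
By \eqref{iso}, $U_t=\mb u_t/\sqrt n+o_P(1)$ and $V_t=\mb v_t/\sqrt m+o_P(1)$. Using \eqref{iso} again, and $\|G\|_{op}=O_P(1)$, we obtain
\begin{equation}\label{linear}
\begin{aligned}
G\mb u_t&=\tilde{\mb g}_t+\delta^{-1/2}\sum_{s\le T}(\tilde h_s,u_t)\mb v_s+o_P(\sqrt n),\\
\delta^{-1/2}G^*\mb v_t&=\tilde{\mb h}_t+\delta^{1/2}\sum_{s\le T}(\tilde g_s,v_t)\mb u_s+o_P(\sqrt n).
\end{aligned}
\end{equation}
The terms added to the two sums vanish by independence.

\paragraph{Conclusion:} The vector $\tilde h_s-(v_s,q_{T-1})h_{T-1}$ is centered and independent of $(h_{T-1},\alpha)$. Hence $(\tilde h_s,p_T)=(v_s,q_{T-1})(h,p)$. Similarly $(\tilde g_s,q_T)=(u_s,p_T)(g,q)$. Taking linear combinations in \eqref{linear} gives
\begin{align*}
G\mb p_T&=\mb g_T+\delta^{-1/2}(h,p)\,\mb q_{T-1}+o_P(\sqrt n),\\
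\delta^{-1/2}G^*\mb q_T&=\mb h_T+\delta^{1/2}(g,q)\,\mb p_T+o_P(\sqrt n).
\end{align*}
Set $\mb h=\mb h_{T-1}$ and $\mb g=\mb g_T$, so that $\mb p=\mb p_T$ and $\mb q=\mb q_T$. For large $T$, \eqref{contract} and the law of large numbers give \eqref{fp1} and \eqref{fp2}.\qed

\subsection{Proof of Theorem \ref{main}}\label{pmain}

\paragraph{Preliminaries:} Every $z\in\partial N(x)$ has dual norm at most one and satisfies $\ip zx=N(x)$. Hence $\|Z\|\le C\sqrt n$ and $\ip ZX=f(X)$ for $Z\in\partial f(X)$. Uniformly in $H$ and $c\in\F$,
\begin{equation}\label{Dfacts}
D(H+cX)=D(H)+f(X)\re c,\qquad D(H\Sigma^{1/2})=D(H)+o_P(\sqrt n)\|H\|.
\end{equation}
Also $f(X)/(nL)\to b>0$ and $\|A\|_{op}\le C_0$ w.h.p.

Let $\gamma=\bar\zeta|w|^{r-2}w$, with $\zeta$ independent of $w$, and let $\Gamma$ have the rows $\gamma_i$ built in this way from $(d_i,w_i)$. Row $i$ of $\tG$ equals $(|w_i\Sigma^{1/2}|/|w_i|)^r\gamma_i$. Therefore
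\begin{equation}\label{Gclose}
\|\tG-\Gamma\|=o_P(1)\,\|\Gamma\|.
\end{equation}
If $\kappa>0$, then $\gamma$ is square integrable and $\kappa=|(w,\gamma)|^2/(\omega\nE\gamma^2)$. In that case put
\begin{equation}\label{beta}
\lambda=\frac{b}{\delta\,(w,\gamma)},\qquad \beta=\frac{b^2}{\kappa}=\omega\delta^2|\lambda|^2\nE\gamma^2 .
\end{equation}
Then $f(X)/\ip\Gamma W\to\bar\lambda$. It follows that for each small $\eta_0>0$, w.h.p.\ every $\Gamma'$ with $\|\Gamma'-\Gamma\|\le\eta_0\sqrt n$ satisfies $\ip{\Gamma'}W\ne0$ and
\begin{equation}\label{normal}
\Big|f(X)\frac{\ip{\Gamma'}{AH}}{\ip{\Gamma'}{W}}-\ip{\lambda\Gamma}{AH}\Big|\le C\eta_0\sqrt n\,\|H\|\quad\text{for all }H,
\end{equation}
where $C$ does not depend on $\eta_0$.

\paragraph{The scalar problem:} Let $K(\alpha)\subset\F^L$ be an equivariant family of nonempty compact convex sets with $\E\max_{z\in K(\alpha)}|z|^2<\infty$, and let $\beta>0$. Let $R_\tau(h,\alpha)$ be $h$ minus its projection onto $\tau K(\alpha)$. Define
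\[
\Delta(\tau)=\nE{R_\tau}^2,\qquad B(\tau)=(h,R_\tau),\qquad J(\tau)=\Delta(\tau)+\beta\tau^2 .
\]
By dominated convergence these functions are continuous on $[0,\infty)$, and all equal $1$ at $\tau=0$. We have $\Delta>0$ because $K(\alpha)$ is bounded. The function $J$ is convex because $\tau\mapsto\dist(h,\tau K)$ is convex. We claim that $B$ is real and that
\begin{equation}\label{scalar}
\cE(R_\tau)\le B(\tau),\qquad \tau J'(\tau)=2\big(J(\tau)-B(\tau)\big)\qquad(\tau>0).
\end{equation}
The map $R_\tau$ is the $1$-Lipschitz gradient of the convex function $\frac12\dist^2(\cdot,\tau K)$. Its Jacobian is thus almost everywhere symmetric with eigenvalues in $[0,1]$. Gaussian integration by parts gives $\re B=\E\tr\nabla R_\tau/\dim_\R\F^L\ge\cE(R_\tau)$. It also gives $\operatorname{Im}B=0$, since multiplication by $\mathrm i$ is antisymmetric. Finally, the derivative of $\tau^2\dist^2(h/\tau,K)$ in $\tau$ is $\frac2\tau(|R_\tau|^2-\re\ip h{R_\tau})$. Taking expectations proves \eqref{scalar}.

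From now on $K(x)=\partial N(x)-bx$, and $\beta$ is as in \eqref{beta}. For all $z\in K(x)$, the number $\ip xz$ equals $N(x)-b|x|^2$, which has mean zero. Hence $(x,R_\tau)=0$. For the same reason, shifting $K(x)$ by $\kappa^{-1/2}bx$ adds exactly $L\beta\tau^2$ to $\E\dist^2(h,\tau K(x))$. So \eqref{thr} becomes
\begin{equation}\label{minJ}
\omega\dBC=\min_{\tau\ge0}J(\tau)\le1 .
\end{equation}

\paragraph{Success when $\kappa>0$:} We prove a stable version, which is also needed for Theorem~\ref{phases}. Together with \eqref{Gclose} and Lemma~\ref{cond}, it gives the first part of Theorem~\ref{main} for $\kappa>0$.

\begin{pro}\label{stable}
Let $\kappa>0$ and $\delta>\dBC$. There is $\eta_0>0$ such that w.h.p.\ the following holds for all $\Gamma'$ with $\|\Gamma'-\Gamma\|\le\eta_0\sqrt n$. We have $\ip{\Gamma'}W\ne0$, and $D(H\Sigma^{1/2})>0$ for every nonzero $H\in\cN$ with $\ip{\Gamma'}{AH}=0$.
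\end{pro}

\begin{proof}
\emph{Step 1: reserving rows.} Split the rows into a first block of size $\lfloor(1-\varepsilon)m\rfloor$ and a second block of size $m_2$. Subscripts $1,2$ on matrices refer to these blocks. Put
\[
\delta_1=(1-\varepsilon)\delta,\qquad \beta_1=(1-\varepsilon)^2\beta,\qquad \nu^2=\varepsilon\delta|\lambda|^2\nE\gamma^2 .
\]
The matrix $\Xi=\frac{\lambda}{|\lambda|}\sqrt n\,G_2^*\Gamma_2(\Gamma_2^*\Gamma_2)^{-1/2}$ is standard Gaussian and independent of $(X,d,W,G_1)$. By Lemma~\ref{rot} and \eqref{iso},
\begin{equation}\label{reserved}
\lambda A_2^*\Gamma_2=\nu\,\Xi+c\hX+o_P(\sqrt n)
\end{equation}
for a scalar $c$.

Let $\xi$ be standard Gaussian in $\F^L$ and independent of $(x,h)$. Let $R_{1,\tau},\Delta_1,B_1,J_1$ be the quantities of the scalar problem for the sets $K(x)-2\nu\xi$ and the constant $\beta_1$. By \eqref{minJ} there is $\tau_0$ with $J(\tau_0)<\omega\delta$. Since $J_1(\tau_0)\to J(\tau_0)$ as $\varepsilon\to0$, we can fix $\varepsilon>0$ with $J_1(\tau_0)<\omega\delta_1$. The function $J_1$ is convex and tends to infinity. So there is $\tau>\tau_0$ with $J_1(\tau)=\omega\delta_1$ and $J_1'(\tau)>0$. By \eqref{scalar}, $B_1(\tau)<\omega\delta_1$.

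\emph{Step 2: an approximate certificate.} Apply Lemma~\ref{fix} to $G_1$. The side information is $(x,\xi)$ and $(w,\gamma)$, realized by the rows of $(X,\Xi)$ and $(W_1,\Gamma_1)$. Take
\[
p=\frac{R_{1,\tau}}{\sqrt{\Delta_1}},\qquad q=-\theta P_w^\perp g+\tau\sqrt{\delta_1}\,\lambda\gamma,\qquad \theta=\frac{\sqrt{\Delta_1}}{\omega\sqrt{\delta_1}} .
\]
The hypotheses hold, since by \eqref{beta} and \eqref{scalar}
\[
\nE q^2=\frac{\Delta_1+\beta_1\tau^2}{\omega\delta_1}=1,\qquad \cE(p)\cE(q)\le\frac{B_1}{\Delta_1}\,\omega\theta^2=\frac{B_1}{\omega\delta_1}<1 .
\]
We have $(g,q)=-\omega\theta$, so $h+\sqrt{\delta_1}(g,q)p=h-R_{1,\tau}$. This vector lies in $\tau(K(x)-2\nu\xi)$.

Put $\Lambda=\mb q/(\tau\sqrt{\delta_1})$. Each row of $\Lambda-\lambda\Gamma_1$ is orthogonal to the corresponding $w_i$. By \eqref{fp2}, $G_1^*\Lambda$ is within an arbitrarily small multiple of $\sqrt n$ of $Z-bX-2\nu\Xi$, where $Z\in\partial f(X)$. The rows of $Z$ and $\Lambda$ are equivariant functions of i.i.d.\ data, so $\hX^*Z/n$ and $W_1^*\Lambda/n$ converge to scalar matrices by \eqref{iso}. Also $\|X-\hX\|=o_P(\sqrt n)$. Lemma~\ref{rot} now shows that for any fixed $\eta>0$ we can arrange, w.h.p.,
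\[
\|A_1^*\Lambda-Z+2\nu\Xi-c'\hX\|\le\eta\sqrt n
\]
for a scalar $c'$. Define
\[
\cS=\{H:\ \ip\hX H=0,\ \|H\|=\sqrt n,\ \cP A_1H=0\},\qquad \Phi(H)=D(H)-\re\ip{\lambda\Gamma_1}{A_1H}.
\]
For $H\in\cS$ we have $\ip{\lambda\Gamma_1}{A_1H}=\ip{A_1^*\Lambda}H$ and $\re\ip ZH\le D(H)$. Thus w.h.p.
\begin{equation}\label{cert}
2\nu\re\ip\Xi H\le\Phi(H)+\eta n\quad\text{for all }H\in\cS .
\end{equation}

\emph{Step 3: the reserved rows eliminate the remaining directions.} Let $\cT=\{H\in\cS:\Phi(H)\le3\eta n\}$. We show that, if $\eta$ is small, then w.h.p.
\begin{equation}\label{kill}
\cP A_2H\ne0\quad\text{for all }H\in\cT .
\end{equation}
Condition on $(X,d,A_1)$. This fixes $\cT$ and changes neither the law of $\Xi$ nor that of $A_2$. We may assume $\cT$ is nonempty. By \eqref{cert}, w.h.p.\ $\sup_{H\in\cT}\re\ip\Xi H\le2\eta n/\nu$. The supremum is a $\sqrt n$-Lipschitz function of $\Xi$, so w.h.p.\ its conditional mean is at most $3\eta n/\nu$. By Sudakov's inequality, for every $s>0$ the set $\cT$ then contains an $s\sqrt n$-net $\cT_0$ with
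\begin{equation}\label{net}
\log|\cT_0|\le C\eta^2n/(\nu^2s^2).
\end{equation}

Fix $H\in\cT_0$ and a row $a_i$ of $A_2$. The pair $(w_i,a_iH)$ has the law of $(w,\,wS+gS')$, where $w,g$ are independent standard Gaussian vectors, $S=\hX^*H/n$ and $S'=(H^*QQ^*H/n)^{1/2}$. Here $\tr S=0$ and $\|S\|^2+\|S'\|^2=1$. On this compact set of pairs, the function
\[
(S,S')\mapsto\E\min\{1,|P_w^\perp(wS+gS')|^2\}
\]
is continuous. If it vanished, then $wS+gS'\in\F w$ for all $g$ and all $w\ne0$. Taking $g=0$ shows that $S$ is scalar, hence zero. Since $L\ge2$, this forces $S'=0$, which is impossible. So the function has a positive minimum $c_0$, depending only on $L$ and $\F$.

By Hoeffding's inequality, $\|\cP A_2H\|^2\ge c_0m_2/2$ except with probability $\exp(-c_0^2m_2/2)$. Choose $s$ with $C_0^2s^2\le c_0\varepsilon\delta/4$. Then choose $\eta$ so that the right side of \eqref{net} is at most $c_0^2\varepsilon\delta n/4$. A union bound over $\cT_0$, together with $\|A_2\|_{op}\le C_0$, proves \eqref{kill}.

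\emph{Step 4: conclusion.} Suppose that $H\in\cN$ is nonzero, $\ip{\Gamma'}{AH}=0$ and $D(H\Sigma^{1/2})\le0$. Let $H^\circ\in\cN$ be the component of $H$ orthogonal to $\F\hX$. Then
\[
H=H^\circ-\frac{\ip{\Gamma'}{AH^\circ}}{\ip{\Gamma'}W}\,\hX .
\]
In particular $H^\circ\ne0$, and after scaling $H^\circ\in\cS$. By \eqref{Dfacts}, \eqref{normal} and \eqref{reserved},
\[
\Phi(H^\circ)-\nu\re\ip\Xi{H^\circ}\le C\eta_0n+o_P(n),
\]
uniformly in $H$ and $\Gamma'$. For small $\eta_0$ the right side is at most $\eta n$ w.h.p. Combining this with \eqref{cert} gives $\Phi(H^\circ)\le3\eta n$, that is, $H^\circ\in\cT$. But $H^\circ\in\cN$ implies $\cP A_2H^\circ=0$, contradicting \eqref{kill}.
\end{proof}

\paragraph{Success when $\kappa=0$:} Here $\omega\delta>1$. By unitary invariance, the law of $\dim\cN$ does not depend on the signals, the gains, $r$ or $N$. Apply Proposition~\ref{stable} with Gaussian $x$, Euclidean $N$, unit gains and $r=1$; this is allowed by \eqref{minJ}. In that model $D$ is real-linear, so it cannot be positive at both $H$ and $-H$. Hence w.h.p.\ a hyperplane of $\cN$ is $\{0\}$, and $\cN=\F\hX$.

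By Lemma~\ref{cond} it remains to check that $\ip{\tG}W=\sum_ic_i/d_i$ is nonzero w.h.p. For $r=1$ the summands are, given $(X,d)$, independent and have no atoms. For $r=0$ they are i.i.d.\ and nonzero with a fixed law. Either they are constant, or the largest atom of their sum tends to zero. In all cases the claim follows.

\paragraph{Certificates have bounded norm:} We turn to failure. If $\delta<\dBC$, then $\omega\delta<1$.

\begin{lem}\label{bounded}
If $\omega\delta<1$, there is $c>0$ such that w.h.p.\ $\|A^*\Lambda\|\ge c\|\Lambda\|$ for all $\Lambda\in\cM$.
\end{lem}

\begin{proof}
By Lemma~\ref{rot}, $\|A^*\Lambda\|\ge\|G_0^*\Lambda\|$, and $G_0$ is independent of $\cM$. Choose $\varepsilon>0$ such that $\delta'=\delta/(1-\varepsilon)$ satisfies $\omega\delta'<1$. Write $G_0=[G',G'']$, where $G'$ has $n'=\lfloor(1-\varepsilon)n\rfloor$ columns.

Let $\Xi\in\F^{m\times L}$ be standard Gaussian and independent of everything else. Apply Lemma~\ref{fix} to $\sqrt{n/n'}\,G'$ with side information $\alpha'=(w,\xi)$ and
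\[
p=h,\qquad q=-\sqrt{\delta'}P_w^\perp g+\sqrt{1-\omega\delta'}\,\xi .
\]
Both maps have unit norm, and $\cE(p)\cE(q)=\omega\delta'<1$. After projecting by $\cP$, the term $\mb g$ cancels in \eqref{fp1}. So for each $\eta>0$ there is w.h.p.\ a matrix $H$ with
\[
\|H\|\le C\sqrt n,\qquad \|\cP(G'H-\Xi)\|\le\eta\sqrt n,
\]
where $C$ does not depend on $\eta$.

Let $\cM_1\subset\cM$ be spanned by the singular vectors of the map $\Lambda\mapsto G'^*\Lambda$ on $\cM$ whose singular values are at most $\eta$. For unit $\Lambda\in\cM_1\cap\cV^\perp$, the last display gives $|\ip\Lambda\Xi|\le(C+1)\eta\sqrt n$. This subspace is independent of $\Xi$, so the squared norm of the projection of $\Xi$ onto it equals its dimension up to $O_P(\sqrt n)$. It has codimension at most one in $\cM_1$. Hence $\dim\cM_1\le2(C+1)^2\eta^2n$ w.h.p.

The columns of the matrices in $\cM_1$ span a subspace of $\F^m$ of dimension at most $L\dim\cM_1$, and this subspace is independent of $G''$. For small $\eta$, the standard bound on the least singular value of a tall Gaussian matrix gives w.h.p.\ $\|G''^*\Lambda_1\|\ge\frac12\sqrt\varepsilon\|\Lambda_1\|$ on $\cM_1$. Write $\Lambda\in\cM$ as $\Lambda_1+\Lambda_2$, with $\Lambda_1\in\cM_1$ and $\Lambda_2\perp\cM_1$. Then
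\[
\|G'^*\Lambda\|\ge\eta\|\Lambda_2\|,\qquad \|G''^*\Lambda\|\ge\tfrac12\sqrt\varepsilon\|\Lambda_1\|-C_0\|\Lambda_2\| .
\]
Together these prove the lemma.
\end{proof}

Suppose now that a multiple of $(X,1/d)$ solves \eqref{prog}. Take $Z$ and $\Lambda=\cP\Lambda+\mu_0\tG$ from Lemma~\ref{cond}. On the event of Lemma~\ref{bounded}, $\|\Lambda\|\le C\sqrt n$. Moreover
\begin{equation}\label{mu0}
\bar\mu_0\ip{\tG}W=\ip{\Lambda}{A\hX}=\ip ZX=f(X).
\end{equation}
Since $D(H\Sigma^{1/2})\ge\re\ip Z{H\Sigma^{1/2}}=\re\ip\Lambda{AH}$, every $H$ satisfies
\begin{equation}\label{weak}
D(H\Sigma^{1/2})\ge f(X)\re\frac{\ip{\tG}{AH}}{\ip{\tG}W}-C\sqrt n\,\|\cP AH\| .
\end{equation}
We show that w.h.p.\ these conclusions cannot hold.

\paragraph{Failure when $\kappa>0$:} Let $\tau_*$ minimize $J$, so that $J(\tau_*)>\omega\delta$ by \eqref{minJ}. We have $B(\tau_*)=J(\tau_*)$. This follows from \eqref{scalar} if $\tau_*>0$, and both sides equal $1$ if $\tau_*=0$. Take $\tau$ slightly larger than $\tau_*$. By $J'(\tau)\ge0$ and continuity, at this $\tau$ we have
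\begin{equation}\label{choice}
0<B\le J,\qquad B^2>\omega\delta J .
\end{equation}
In particular $B>\omega\delta$ and $B^2>\omega\delta\Delta$. Apply Lemma~\ref{fix} to $G$, with side information $x$ and $(w,\gamma)$, and
\[
p=\frac{R_\tau}{\sqrt\Delta},\qquad q=-\frac{\sqrt{\delta\Delta}}{B}P_w^\perp g+\mu\gamma .
\]
Here $\mu\in\F$ is chosen so that $|\mu|^2\nE\gamma^2=1-\omega\delta\Delta/B^2$ and $\bar\lambda\mu>0$. Then $\nE q=1$ and $\cE(p)\cE(q)\le\omega\delta/B<1$.

Let $H=\sqrt\Delta\,\mb p$. Since $(x,R_\tau)=0$, \eqref{iso} gives $\hX^*H/n\to0$, and Lemma~\ref{rot} gives $AH=GH+o_P(\sqrt n)$. As $(h,p)=B/\sqrt\Delta$, \eqref{fp1} shows that w.h.p.
\[
\Big\|AH-\sqrt\Delta\,(\mb g-\cP\mb g)-\frac{B\mu}{\sqrt\delta}\,\Gamma\Big\|\le C\eta\sqrt n .
\]
Both subtracted terms lie in $\cV$, so $\|\cP AH\|\le C\eta\sqrt n$. By \eqref{Gclose}, \eqref{beta}, \eqref{normal} and the law of large numbers,
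\[
\frac{f(X)}{nL}\re\frac{\ip{\tG}{AH}}{\ip{\tG}W}\ge\sqrt\delta\,B\,\bar\lambda\mu\,\nE\gamma^2-C\eta-o_P(1)=\sqrt{\beta\Big(\frac{B^2}{\omega\delta}-\Delta\Big)}-C\eta-o_P(1).
\]
By \eqref{choice}, the square root is strictly larger than $\beta\tau$.

On the other hand, $R_\tau$ is an outer normal to $\tau K(x)$ at $h-R_\tau$. Thus
\[
\max_{z\in\partial N(x)}\re\ip z{R_\tau}=\tau^{-1}\re\ip{h-R_\tau}{R_\tau}+b\re\ip x{R_\tau}.
\]
Averaging over the rows, and using \eqref{Dfacts} and \eqref{choice}, gives
\[
\frac{D(H\Sigma^{1/2})}{nL}\to\frac{B-\Delta}{\tau}\le\beta\tau .
\]
The constants $C$ do not depend on $\eta$. For small $\eta$, this $H$ therefore violates \eqref{weak} w.h.p.

\paragraph{Failure when $\kappa=0$:} Since $|\mu_0|\,\|\tG\|\le\|\Lambda\|\le C\sqrt n$, \eqref{mu0} requires $|\ip{\tG}W|\ge c\sqrt n\|\tG\|$. By \eqref{Gclose}, it suffices to show that $|\ip\Gamma W|=o_P(\sqrt n)\|\Gamma\|$. If $\gamma$ is square integrable, then $\kappa=0$ means $(\gamma,w)=0$, and the law of large numbers applies. Otherwise $\|\Gamma\|/\sqrt n\to\infty$, and for every $k>0$,
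\[
\frac{|\ip\Gamma W|}{\sqrt n\,\|\Gamma\|}\le\frac{k\sum_i|w_i|}{\sqrt n\,\|\Gamma\|}+\Big(\frac1n\sum_i|w_i|^2\,\mathbf 1\{|\gamma_i|>k\}\Big)^{1/2}.
\]
Let $n\to\infty$ and then $k\to\infty$. This completes the proof of Theorem~\ref{main}.\qed

\subsection{Proofs of Theorem \ref{formulas} and Corollary \ref{compare}}\label{pform}
For the $\ell_1$ norm, $b=\E|x_1|$ and $b^2=\rho v$. The set $K(x)$ is a product over coordinates. Its factor is the point $x_l/|x_l|-bx_l$ if $x_l\ne0$, and the unit ball of $\F$ if $x_l=0$. Hence
\[
\Delta(\tau)=\rho+\tau^2(\rho-b^2)+(1-\rho)\E(|z|-\tau)_+^2 .
\]
For the Euclidean norm, $Lb^2=\rho v$. The set $K(x)$ is the point $x/|x|-bx$ if $x\ne0$, and the unit ball of $\F^L$ if $x=0$. Hence
\[
L\Delta(\tau)=\rho L+\tau^2(\rho-Lb^2)+(1-\rho)\E(|h|-\tau)_+^2 .
\]
Inserting these into \eqref{minJ} proves Theorem~\ref{formulas} for $\kappa>0$. For $\kappa=0$, \eqref{l1} holds by the convention $\psi(\rho,\infty)=1$.

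Now let $\rho<1$ and $0<\chi<\infty$. The function of $\tau$ defining $\psi(\rho,\chi)$ has negative slope at $0$, so its minimum is attained at some $\tau>0$. Thus $\psi(\rho,\cdot)$ is strictly increasing and less than $1$. It is also concave, hence continuous. Part (a) follows from \eqref{kappas}, since $\kappa_d=1$ only for constant gains. In part (b), $\kappa=0$. For (c), the Gaussian Poincar\'e inequality gives $\operatorname{Var}|w|<1$, so $(\E|w|)^2>L-1$ and $\kappa>1$.

For (d), note that $\E(|z|-\tau)_+^2$ decreases in $\tau$ and equals $\exp(-(1+o(1))\tau^2/a)$ as $\tau\to\infty$, where $a=2$ over $\R$ and $a=1$ over $\CC$. Fix $s\in(0,1)$ and let $\rho\to0$. This expectation is $o(\rho)$ at $\tau^2=(1+s)a\log(1/\rho)$. It is at least $\rho^{1-s/2}$ whenever $\tau^2\le(1-s)a\log(1/\rho)$. Hence $\psi(\rho,\chi)\sim a\chi\rho\log(1/\rho)$, which gives (d).\qed

\subsection{Proof of Theorem \ref{phases}}\label{pphases}
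Let $\varphi_i=d_i/|d_i|$, and let $M_0$ be the matrix $M$ for unit gains. Then $M=\diag(\varphi)M_0\diag(\varphi)^*$. So $e_i=\varphi_ie^0_i$, where $e^0$ is a leading eigenvector of $M_0$. We first show that for every fixed $L$, w.h.p.
\begin{equation}\label{spec}
\|M_0-I_m-\mb 1\mb 1^*/n\|_{op}\le C_\delta/\sqrt L,
\end{equation}
where $\mb 1$ is the all-ones vector and $C_\delta$ depends only on $\delta$.

\paragraph{Decomposing $M_0$:} For unit gains, $s^*\overline{M_0}s=\|A^*\diag(s)\hat Y\|^2$. The rows of $\hat Y$ differ from $\hat w_i=w_i/|w_i|$ by $o_P(1)$, uniformly in $i$. Replacing them by $\hat w_i$ therefore changes $M_0$ by $o_P(1)$ in operator norm. Let $\Theta_{ik}=\hat w_i\hat w_k^*$. By Lemma~\ref{rot}, $AA^*=WW^*/n+G_0G_0^*$, so
\[
M_0=\frac1n\Big(|w_i|\,|w_k|\,|\Theta_{ik}|^2\Big)_{ik}+\Theta\circ\overline{G_0G_0^*}+o_P(1).
\]

\paragraph{The first term:} Write $|\Theta_{ik}|^2=1/L+\ip{T_i}{T_k}$, where $T_i=\hat w_i^*\hat w_i-I_L/L$. Since $\E(|w|/\sqrt L-1)^2\le2/L$, the contribution of $1/L$ is w.h.p.\ within $C_\delta/\sqrt L$ of $\mb 1\mb 1^*/n$. The remainder is the Gram matrix of the vectors $|w_i|T_i/\sqrt n$, which lie in the fixed space of traceless Hermitian $L\times L$ matrices. Its norm converges to
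\[
\delta\max_S\E|w_1|^2\ip{T_1}S^2=\delta L\max_S\frac{\E(wSw^*)^2}{\E|w|^4}\le\frac{2\delta}L,
\]
where $S$ ranges over the unit sphere of that space.

\paragraph{The second term:} Its diagonal is $I_m+o_P(1)$ in operator norm. Let $\Theta^\circ=\Theta-I_m$ and $F=\|\Theta^\circ\circ\overline{G_0G_0^*}\|_{op}$, and condition on $W$. By decoupling, $\E F\le4\,\E\|\Theta^\circ\circ\overline{G_0G_0'^*}\|_{op}$ for an independent copy $G_0'$. Given $G_0'$, the rows of this matrix are independent Gaussian vectors. Row $i$ has covariance at most $\|G_0'\|_{op}^2\diag_k(|\Theta^\circ_{ik}|^2)/n$. By Jensen's inequality, increasing the covariances increases the expected norm.

By \cite[Thm.~3.1]{BvH}, an $m\times m$ matrix with independent centered Gaussian entries of standard deviations $\sigma_{ik}=\sigma_{ki}$ has expected norm at most
\[
C\max_i\Big(\sum_k\sigma_{ik}^2\Big)^{1/2}+C\max_{i,k}\sigma_{ik}\sqrt{\log m}.
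\]
Over $\CC$ we apply this to the real and imaginary parts. Hoeffding's inequality and a union bound give $\max_i\sum_k|\Theta^\circ_{ik}|^2/n\to\delta/L$. Hence $\E[F\mid W]\le C_\delta/\sqrt L$ w.h.p.

Entrywise multiplication by $\Theta$, or by $I_m$, is a contraction for the operator norm. So $F$ is a $C_\delta$-Lipschitz function of $G_0$ on the set $\{\|G_0\|_{op}\le2+\sqrt\delta\}$, which has probability tending to one. Apply Gaussian concentration to a Lipschitz extension of $F$. It shows that $F$ is within $o_P(1)$ of a function of $W$, and by Markov's inequality that function is at most $3\E[F\mid W]+o(1)$. This proves \eqref{spec}.

\paragraph{Conclusion:} By \eqref{spec} and the Davis--Kahan theorem, w.h.p.
\[
\|e^0-\mb 1\|\le C_\delta\sqrt{n/L}
\]
after multiplying $e^0$ by a unit scalar. Such a scalar does not affect the success of \eqref{prog}.

Fix a set $I$ of $L_0$ signals, and let $W,\Sigma,\cN$ and $D$ now refer to these signals only. None of them depends on $d$. Apply Proposition~\ref{stable} with $L_0$ signals, unit gains and $r=1$, so that $\Gamma$ has rows $w_i/|w_i|$. This is allowed because $\kappa>1$ there, which gives $\dBC\le\frac{L_0}{L_0-1}\dDT<\delta$. The resulting $\eta_0$ does not depend on $L$.

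For the weights of the theorem, $c_i/d_i=e_i^0|w_i\Sigma^{1/2}|$. Hence, for all $d$,
\[
\|\tG-\Gamma\|\le\|e^0-\mb 1\|+o_P(\sqrt n),
\]
which is at most $\eta_0\sqrt n$ w.h.p.\ once $L$ is large. Lemma~\ref{cond} then gives success. A union bound over the finitely many sets $I$ completes the proof.\qed

\end{document}
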